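# Spin susceptibility of the polarized unitary Fermi gas: critical peak, high-field maximum, and pairing in the normal phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the static spin susceptibility χ of the polarized unitary Fermi gas in the thermodynamic limit, both near the superfluid transition and at large Zeeman field h. In lattice data for βh ≤ 2, the suppression of χ above T_c turns into a plateau at βh ≈ 1.2, which has been read as the end of the pseudogap regime. We show that at nonzero field χ must rise to a cusp at T_c, and we give its universal amplitude. The suppression by pairing survives in the transverse susceptibility, where it becomes singular at the tricritical point, well beyond βh = 1.2. At large βh, χ develops a maximum that is unrelated to preformed pairs. We obtain its position in closed form: the spin-gap line ends inside the polaron liquid, at h/μ ≈ 3.2 and polarization 0.93. We propose a probe of pairing that is free of both effects.

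## I. Introduction

Fermions with strong attraction can form pairs at temperatures above the onset of superfluidity. Whether such a pseudogap regime exists in the unitary Fermi gas (UFG) has been debated for two decades. For equal spin populations there is now spectroscopic evidence for it [1], and continuum-extrapolated Monte Carlo calculations confine it to T_c < T ≲ 0.2 T_F [2]. Less is known about the polarized gas, where the sign problem obstructs standard simulations.

The usual thermodynamic probe is the spin susceptibility

$$\chi=\left(\frac{\partial M}{\partial h}\right)_{T,\mu},\tag{1}$$

where M = n↑ − n↓, μ = (μ↑ + μ↓)/2 and h = (μ↑ − μ↓)/2. Singlet pairs do not respond to h. The maximum of χ/χ_P, with χ_P the Pauli susceptibility, is therefore taken to define a spin-gap temperature T_s below which pairing matters [3].

Rammelmüller, Hou, Drut and Braun [4] computed χ for βh ≤ 2 with complex Langevin simulations on an 11³ lattice, supplemented by a resummed virial expansion. To our knowledge, this remains the most complete study of χ at finite polarization. They found a shallow maximum at small βh and a plateau reaching down to the transition for βh ≳ 1.2. They concluded that χ is not anomalously suppressed in the latter range and suggested, with due caution, that the pseudogap regime ends there. Later work has addressed pair correlations in the polarized gas [5], but has not, as far as we know, revisited this conclusion.

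In this work we derive the infinite-volume behavior of χ in the two regimes that decide the question: next to the phase boundary, and at βh ≫ 1. Our tools are established. The relations between response functions near a λ line go back to Pippard, Buckingham and Fairbank, and to Griffiths and Wheeler [6]. An analogous field-induced peak occurs in Fisher's soluble antiferromagnet [7]. The polaron equation of state is that of Refs. [8,9]. The new results are their consequences for the UFG: the critical peak of χ, the persistence of a spin gap beyond βh = 1.2, and the end point of the spin-gap line.

## II. Model

With ħ = k_B = m = 1, the Hamiltonian is

$$\hat H=-\frac12\sum_\sigma\int d^3x\,\hat\psi_\sigma^\dagger\nabla^2\hat\psi_\sigma-g\int d^3x\,\hat n_\uparrow\hat n_\downarrow ,\tag{2}$$

where g is tuned to infinite scattering length. The pressure P(T, μ, h) gives the density n = ∂_μP and the magnetization M = ∂_hP. We take h ≥ 0 and write p = M/n, ε_F = T_F = (3π²n)^{2/3}/2 and χ_P = 3n/(2ε_F). Besides χ we need

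$$\kappa=\partial_\mu n,\qquad \Gamma=\partial_\mu M=\partial_h n=\frac{\beta}{V}\left(\mathrm{Var}\,N_\uparrow-\mathrm{Var}\,N_\downarrow\right).\tag{3}$$

By scale invariance, χ/χ_P depends only on βμ and βh. Lowering T/T_F at fixed βh, as in Ref. [4], is thus the same as raising μ at fixed T and h. We call this "cooling" and keep T fixed in all derivatives.

Since Ĥ is invariant under spin rotations, a small transverse field h_⊥ only replaces h by (h² + h_⊥²)^{1/2}. The transverse susceptibility therefore obeys

$$\chi_\perp=\frac{M}{h},\qquad \partial_\mu\ln\frac{\chi_\perp}{\chi_P}=\frac{\Gamma}{M}-\frac{\kappa}{3n}.\tag{4}$$

It coincides with χ at h = 0 and is suppressed on cooling wherever Γ < 0.

The ideal gas provides a reference. There χ = κ, so that χ/χ_P = ∂ε_F/∂μ, and

$$\varepsilon_F\propto\Big[\sum_\sigma\int d\epsilon\,\big(-f'(\epsilon)\big)\,(\mu_\sigma+\epsilon)_+^{3/2}\Big]^{2/3},$$

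with f(ε) = 1/(e^{βε} + 1). This is an L^{3/2} norm of nonnegative convex functions of μ, and is therefore convex. Hence the ideal χ/χ_P increases on cooling for every βh, and any maximum is an interaction effect.

## III. Many-body methods

### A. Critical scaling

Let μ_c(h) be the phase boundary and δ = μ_c(h) − μ, so that δ > 0 in the normal phase. Primes denote derivatives with respect to h.

At T > 0 the fermionic frequencies ω_n ± ih never vanish. Integrating out the fermions then gives a local functional of the complex pair field, with coefficients analytic in μ and h. The Zeeman field does not break the U(1) symmetry of this functional. The continuous part of the boundary, the λ line, thus belongs to the three-dimensional XY class, and

$$P=P_{\rm reg}(\mu,h)-\frac{b_\pm(h)\,|\delta|^{2-\alpha}}{(2-\alpha)(1-\alpha)}\left[1+O(|\delta|^{\Delta})\right].\tag{5}$$

Here ± is the sign of δ, the functions μ_c and b_± are smooth, α = −0.0151(3) and Δ ≈ 0.53 [10]. The compressibility has an upward cusp, κ ≃ κ_c − b_±|δ|^{|α|}. Its amplitudes satisfy the universal relations [11]

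$$|\alpha|\,b_+\delta^{|\alpha|}\simeq R^3\frac{T}{\delta^2\xi^3},\qquad \frac{b_+}{b_-}=1+|\alpha|R_\alpha ,\tag{6}$$

where ξ is the second-moment pair correlation length, R ≈ 0.356 and R_α = 4.01(5).

At a tricritical point, three dimensions is the upper critical dimension, and Gaussian fluctuations are exact up to logarithms [12]. The nonanalytic part of −T∫d³q (2π)^{−3} ln(ξ^{−2} + q²) is Tξ^{−3}/(6π), with ξ^{−2} ∝ δ. Two derivatives give

$$\kappa\simeq\frac{T}{8\pi\,\delta^2\xi^3}\propto\delta^{-1/2}.\tag{7}$$

### B. Polaron equation of state

At low temperature and high polarization, the minority atoms form a Fermi sea of polarons. The pressure is [8,9]

$$P=P_0(\mu_\uparrow)+r^{3/2}P_0(\zeta),\qquad \zeta=\mu_\downarrow+A\mu_\uparrow ,\tag{8}$$

where P_0 is the pressure of a one-component ideal gas, A = 0.615 is the polaron binding parameter, and r = 1.20(2) is the effective mass ratio. At T = 0, Eq. (8) is asymptotically exact for ζ ≪ μ↑. It also describes the measured pressure of the whole normal phase within the experimental accuracy of 2% [8]. We examine corrections in App. A.

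## IV. Analytic results for the spin susceptibility

*Near the transition.* For any quantity X, let X_∥ = (∂_h + μ_c′∂_μ)X be its derivative at fixed δ. Then n_∥ = Γ + μ_c′κ and M_∥ = χ + μ_c′Γ. Solving for Γ and χ gives the exact identities

$$\Gamma=n_\parallel-\mu_c'\,\kappa,\qquad \chi=\mu_c'^{\,2}\,\kappa+M_\parallel-\mu_c'\,n_\parallel .\tag{9}$$

A derivative at fixed δ acts only on the smooth coefficients in Eq. (5). The singular parts of n_∥ and M_∥ are therefore O(δ^{1−α}), and both quantities have finite slope at δ = 0. The leading singularity of χ comes from κ alone:

$$\chi=\chi_c-\mu_c'^{\,2}\,b_+\,\delta^{|\alpha|}+O(\delta^{\Delta+|\alpha|}).\tag{10}$$

Here χ_c = μ_c′²κ_c + M_c′ − μ_c′n_c′, and n_c and M_c are the values on the line. Differentiating and using Eq. (6), we find

$$\frac{\partial\chi}{\partial\mu}\simeq R^3\,\frac{T\,\mu_c'^{\,2}}{(\delta\,\xi)^3}\;\propto\;\delta^{-1-\alpha}\longrightarrow+\infty ,\tag{11}$$

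with R³ ≈ 0.045. The normalization χ_P has finite slope and cannot offset this divergence.

**Wherever μ_c′ ≠ 0, the ratio χ/χ_P rises on cooling, with infinite slope, to a cusp at T_c.**

This excludes both a plateau and a suppression extending down to T_c, however strong the pairing. The balanced gas is exceptional because μ_c′(0) = 0 by symmetry. Any other zeros of μ_c′ are isolated, since μ_c is analytic and not constant, and the computed phase diagram [13] has μ_c′ > 0 for h > 0.

The height of the cusp follows from the compressibility. To leading order, κ(−δ) − κ(δ) = (b_+ − b_−)δ^{|α|}. Since b_+/(b_+ − b_−) ≈ 17.5 by Eq. (6),

$$\chi_c-\chi(\delta)\simeq\mu_c'^{\,2}\,[\kappa_c-\kappa(\delta)]\simeq17.5\,\mu_c'^{\,2}\,[\kappa(-\delta)-\kappa(\delta)].\tag{12}$$

Because |α| is small, the top of the cusp is approached only logarithmically.

The peak persists on the rest of the boundary. At the tricritical point, Eqs. (7) and (9) give χ ∝ δ^{−1/2}. On a first-order line, P contains the term Δn(μ − μ_c)_+, where Δn > 0 is the density jump. Then χ contains a delta function in μ of weight μ_c′²Δn.

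*Small fields.* Suppose that the balanced gas has a spin-gap regime, so that σ = ∂_δ(χ/χ_P) > 0 at h = 0 and δ → 0⁺. For small h we have μ_c′ ≃ μ_c″(0)h, and

$$\partial_\delta\frac{\chi}{\chi_P}\simeq\sigma-\frac{|\alpha|\,b_+\,\mu_c''(0)^2\,h^2}{\chi_P}\,\delta^{-1-\alpha}.\tag{13}$$

If μ_c″(0) ≠ 0, the right-hand side vanishes at δ_min ∝ h^{2/(1+α)}, which is essentially h². On cooling, χ/χ_P thus passes through the maximum at T_s, then a minimum, and finally the cusp. As h grows, the interval of suppression is eaten away from its low-temperature end, even if the pairing correlations are unchanged.

*Transverse response.* The magnetization has no such peak. By Eq. (9), the singular part of κ enters Γ with a negative sign, and Eq. (4) becomes

$$\partial_\mu\ln\frac{\chi_\perp}{\chi_P}=\frac{n_\parallel-(\mu_c'+p/3)\,\kappa}{M}.\tag{14}$$

The same fluctuations that enhance χ therefore suppress χ_⊥. In particular, at a point of the λ line with μ_c′ > 0,

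$$\Gamma<0\quad\Longleftrightarrow\quad\kappa_c>\frac{dn_c}{d\mu_c}.\tag{15}$$

At the tricritical field this issue is settled without further numerical input. There κ diverges as δ^{−1/2}, whereas n_∥ is bounded up to logarithms. Consequently Γ → −∞, and integrating over μ gives

$$\chi_\perp(\delta)-\chi_\perp(0)\simeq\frac{\mu_c'}{h}\,\big[n(0)-n(\delta)\big]\propto\sqrt{\delta},\tag{16}$$

again up to logarithms.

**At the tricritical field, χ_⊥ falls on cooling toward T_c with infinite slope.**

Since P is analytic for δ > 0, the inequality Γ < 0 then holds in an open region of the normal phase that includes fields on both sides of the tricritical one.

*Large fields.* For βh → ∞ at fixed h/μ, we have T/T_F → 0. The temperature dependence at fixed βh then traces the ground-state equation of state as a function of h/μ.

Let n_0 and κ_0 be the density and compressibility of the one-component ideal gas at chemical potential μ↑, and set s = (rζ/μ↑)^{1/2}. Using ∂_μζ = 1 + A and ∂_hζ = −(1 − A) in Eq. (8), we obtain

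$$n=n_0\left[1+(1+A)s^3\right],\qquad M=n_0\left[1-(1-A)s^3\right],$$

$$\chi=\kappa_0\left[1+(1-A)^2rs\right],\qquad \Gamma=\kappa_0\left[1-(1-A^2)\,rs\right].\tag{17}$$

Since χ_P = 2^{2/3}κ_0(n/n_0)^{1/3},

$$\frac{\chi}{\chi_P}=2^{-2/3}\,\frac{1+(1-A)^2rs}{\left[1+(1+A)s^3\right]^{1/3}}.\tag{18}$$

The variable s grows on cooling, starting from s = 0 in the fully polarized gas. The derivative of Eq. (18) is a positive multiple of (1 − A)²r − (1 + A)s². There is thus exactly one maximum, at

$$\frac{\zeta}{\mu_\uparrow}=\frac{(1-A)^2}{1+A}\approx0.092 .\tag{19}$$

This is a small value of the expansion parameter of Eq. (8). It corresponds to μ↓/μ↑ = (1 − 3A)/(1 + A), or

$$\boxed{\left(\frac h\mu\right)_{s}=\frac{2A}{1-A}\approx3.2}\tag{20}$$

independently of the effective mass. At the maximum, both (1 − A)²rs and (1 + A)s³ equal

$$y=\frac{(1-A)^3r^{3/2}}{\sqrt{1+A}}\approx0.059 .$$

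Using h/μ↑ = 2A/(1 + A) and ε_F/μ↑ = [(1 + y)/2]^{2/3}, we find

$$\left(\frac{\chi}{\chi_P}\right)_{\max}=\left(\frac{1+y}{2}\right)^{2/3}\approx0.65,\qquad p_s=\frac{1-y\,\frac{1-A}{1+A}}{1+y}\approx0.93,\tag{21}$$

$$\frac{T_s}{T_F}\simeq\frac{2A}{1+A}\left(\frac{2}{1+y}\right)^{2/3}\frac1{\beta h}\approx\frac{1.16}{\beta h}.\tag{22}$$

Thermal corrections in a Fermi liquid are of relative order (T/ζ)². Since ζ ≈ 0.12h at the maximum, Eq. (22) applies for βh ≫ 8.

Below T_s, the ratio χ/χ_P decreases by 9–12% before the first-order transition at n↓/n↑ ≈ 0.44 is reached (App. A). This suppression in the normal phase is larger than the few-percent effect seen in the balanced gas [4].

Its origin is visible in Eq. (17). A polaron carries the particle number 1 + A but only the magnetic moment 1 − A. Adding polarons therefore soon increases χ_P faster than χ. For A = 0, Eq. (20) moves the maximum to h = 0, in agreement with the ideal-gas result of Sec. II.

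## V. Implications for the phase diagram

### A. Overview of the phase structure

The balanced gas becomes superfluid at βμ ≈ 2.5 [13,14]. Experiment finds a tricritical point beyond which the transition is of first order [15]. The functional renormalization group (fRG) places it at (h/μ, T/μ) = (0.76, 0.20) [13], that is, at βh = 3.8 and βμ = 5.0. Equation (16) therefore applies at a field about three times larger than the one at which the plateau sets in.

At T = 0, estimates for the end of the normal phase range from h/μ = 0.83 to 1.28 (App. B). The upper value is a Luttinger–Ward result for the onset of inhomogeneous superfluidity [16]. Full polarization is reached at h/μ = (1 + A)/(1 − A) = 4.19.

The end point (20) of the spin-gap line lies between these values, much closer to full polarization than to the superfluid. Here we disregard induced p-wave pairing, which would add its own anomaly at very low temperature.

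### B. The pseudogap regime

The maximum of χ/χ_P thus fails as a pairing criterion in both directions. Near the λ line, χ rises although pair fluctuations are strong. At large fields, it falls in an ordinary Fermi liquid.

The first effect offers a natural explanation of the plateau of Ref. [4]. The identities (9) also hold in a finite box, where they transfer the rounded peak of κ to χ with weight μ_c′². Reference [4] indeed notes that the lower end of each plateau coincides with a peak in the compressibility.

For a rough estimate, we draw a parabola through the two fRG points quoted above, βμ_c ≈ 2.5 + 0.17(βh)². This gives μ_c′² ≈ 0.02 at βh = 0.4 and μ_c′² ≈ 0.17 at βh = 1.2. An enhancement of κ by 0.2χ_P is negligible in the first case. In the second it adds about 0.03χ_P to χ, enough to cancel a suppression of a few percent. This estimate accounts for the scale βh ∼ 1, but does not derive the value 1.2.

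The sign of Γ avoids both failures. It is positive in the ideal gas and in the Boltzmann regime. By Eq. (17), it is also positive throughout the polaron liquid, where (1 − A²)r ≈ 0.75 and s < 1. It is negative near the tricritical point and wherever Eq. (15) holds. We therefore propose to delimit the spin-gap regime of the polarized gas by

$$\mathrm{Var}\,N_\downarrow>\mathrm{Var}\,N_\uparrow .\tag{23}$$

In this regime, raising the density at fixed field expels magnetization. The criterion needs no normalization, and for h → 0 it reduces to ∂χ/∂μ < 0.

We expect Eq. (15) to hold along the whole λ line. If μ/ε_F stays near its balanced value of 0.4, the threshold is dn_c/dμ_c ≈ 2.5χ_P. By Eq. (12), an apparent step in κ of only 0.15χ_P already puts κ_c above this value. This last argument is an estimate, since neither quantity is known accurately at finite field.

## VI. Discussion & outlook

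We have extended the analysis of the spin susceptibility of the polarized UFG to the thermodynamic limit near T_c and to arbitrarily large βh. The results change the picture drawn from lattice data in three ways:

1. At nonzero field, χ/χ_P reaches the λ line through a cusp with the universal amplitude (11), rather than through a plateau.
2. The suppression of the spin response does not end at βh ≈ 1.2. It survives in χ_⊥ and is singular at the tricritical point.
3. The spin-gap line of χ ends at T = 0 in the polaron liquid, as given by Eqs. (20)–(22).

The identities (4) and (9) are exact. The first result assumes XY universality, the second the tricritical point found in Refs. [13,15], and the third the polaron equation of state. We have not computed the full curve χ(T) at intermediate temperatures, nor the width of the region defined by Eq. (23). Our results also concern the spin response only and do not determine the single-particle spectrum.

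The predictions can be tested with existing methods. Both χ_⊥ and Γ follow from M(βμ, βh), which complex Langevin simulations already provide [17]. In a harmonic trap, h is uniform while μ increases toward the center. Equation (23) then describes a normal shell in which the local magnetization decreases inward.

## Appendix A: Corrections to the polaron equation of state

We first check the results against an independent equation of state. Fixed-node Monte Carlo data for the normal phase are described by [18]

$$\frac EV=\frac35\,n_\uparrow\varepsilon_{F\uparrow}\left(1-\tilde Ax+\frac{x^{5/3}}{\tilde r}+Fx^2\right),\qquad x=\frac{n_\downarrow}{n_\uparrow},$$

with Ã = 0.99, r̃ = 1.09 and F = 0.14. In units of 2ε_{F↑}/(3n↑), the Hessian with respect to (n↑, n↓) has the entries

$$e_{\uparrow\uparrow}=1+\frac{\tilde Ax+2Fx^2}{5},\qquad e_{\downarrow\downarrow}=\frac{x^{-1/3}}{\tilde r}+\frac{9F}{5},\qquad e_{\uparrow\downarrow}=-\frac35(\tilde A+Fx).$$

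Its inverse is the matrix ∂n_σ/∂μ_σ′, so that

$$\frac\chi{\chi_P}=\frac{2^{-2/3}}{(1+x)^{1/3}}\;\frac{e_{\uparrow\uparrow}+e_{\downarrow\downarrow}+2e_{\uparrow\downarrow}}{e_{\uparrow\uparrow}e_{\downarrow\downarrow}-e_{\uparrow\downarrow}^2}.\tag{A1}$$

The table compares this with Eq. (18), evaluated at s³ = x/(1 − Ax).

| x | 0 | 0.01 | 0.04 | 0.10 | 0.44 |
|---|---|---|---|---|---|
| Eq. (18) | 0.630 | 0.651 | 0.654 | 0.648 | 0.578 |
| Eq. (A1) | 0.630 | 0.652 | 0.657 | 0.653 | 0.600 |

Equation (A1) peaks near x = 0.045, where h/μ ≈ 2.8, p ≈ 0.91 and βh T_s/T_F ≈ 1.12. The differences from Eqs. (20)–(22) indicate the uncertainty of the input. In this parametrization Γ ∝ e↓↓ − e↑↑ is again positive for all x ≤ 0.44.

We next consider a correction of relative order u = ζ/μ↑, as produced by a quartic term in the polaron dispersion. Multiply the second term of Eq. (8) by 1 + wu. To first order in the minority contribution, the condition for the maximum becomes

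$$(1-A)^2-(1+A)u+w\left[7(1-A)^2u+\tfrac73(3-5A)u^2+\tfrac{14}{3}u^3\right]=0 .$$

To first order in w, this shifts u by 0.06w and (h/μ)_s by −0.5w. A correction with w of order one thus leaves the maximum far inside the normal phase.

## Appendix B: Literature data

| Quantity | Value | Source |
|---|---|---|
| α | −0.0151(3) | [10] |
| R, R_α | 0.356, 4.01(5) | [11] |
| (βμ)_c at h = 0 | 2.5 | [13,14] |
| Tricritical (h/μ, T/μ) | (0.76, 0.20) | [13] |
| A, r | 0.615, 1.20(2) | [8] |
| h/μ at the end of the normal phase, T = 0 | 0.83, 0.88, 1.28(15) | [13], [8], [16] |
| n↓/n↑ at the first-order transition, T = 0 | 0.44, 0.5(1) | [19], [8] |
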